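# Symplectic quotients that are orbifolds come from polar representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herbig and Seaton proved that a linear symplectic circle quotient of dimension greater than 2, without trivial summands, is never graded regularly symplectomorphic to a finite unitary quotient. We treat every unitary representation of every compact Lie group, and arbitrary local diffeomorphisms. The symplectic quotient is diffeomorphic near its vertex to an orbifold, or to the orbit space of any proper action, if and only if the representation is polar and the ring of regular functions is normal. It is then graded regularly symplectomorphic to a finite unitary quotient. We show that the normality condition is redundant for tori, 1-large modules, cotangent lifts, and irreducible modules of simple groups.

## 1. Introduction

Let $K$ be a compact Lie group and $V$ a unitary $K$-module. We may assume $K\subset \mathrm U(V)$. Put $G=K_{\mathbb C}$ and $r=\dim_{\mathbb C}V/\!\!/G$. The *shell* and the *symplectic quotient* are
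$$Z=\{v\in V:\langle \xi v,v\rangle=0\ \text{ for all }\xi\in\mathfrak g\},\qquad M=Z/K .$$
The image of $0$ is the *vertex* of $M$.

Smooth functions on $M$ are restrictions to $Z$ of smooth $K$-invariant functions. Regular functions are restrictions of invariant real polynomials, and they form a graded Poisson algebra $\mathbb R[M]$. We write
$$A=\mathbb R[M]\otimes\mathbb C,\qquad X=\operatorname{Spec}A .$$
A *diffeomorphism* is a homeomorphism that identifies the sheaves of smooth functions. It is a *symplectomorphism* if it preserves Poisson brackets. It is *(graded) regular* if it identifies the (graded) algebras of regular functions.

Following Dadok and Kac [DK], $V$ is *polar* if there is a vector $v$ with closed $G$-orbit such that
$$\mathfrak a_v=\{x\in V:\mathfrak gx\subset\mathfrak gv\}$$
has dimension $r$. The module $V$ is *1-large* if its principal isotropy groups are finite and $\{v:\dim G_v=\ell\}$ has codimension at least $\ell+1$ for every $\ell\ge1$.

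### Previous results

* For $K=S^1$, $V^K=0$ and $\dim M>2$, Herbig and Seaton [HS] excluded graded regular symplectomorphisms from $M$ to a finite unitary quotient.
* Herbig, Schwarz and Seaton [HSS1] strengthened this to regular diffeomorphisms. For positive-dimensional $K$ they excluded symplectomorphisms when $K$ is connected and $V$ is stable and 2-principal, and regular symplectomorphisms when $V$ is 2-large. They also settled the graded regular problem for $\mathrm{SU}_2$.
* In [HSS2] they settled the algebraic isomorphism problem, including the orbifold question, for faithful 1-modular modules of groups whose identity component is a torus.
* Watts [Wa] asked when a symplectic quotient is diffeomorphic to the orbit space of a proper action. For circle actions, under an extra hypothesis on links, he showed that it must then be an orbifold. He left open whether "regular" can be dropped from the circle theorem of [HSS1].
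* In the opposite direction, Bulois, Lehn, Lehn and Terpereau [BLLT] showed that the complex symplectic reduction of a visible, stable, locally free polar module is a finite quotient. Chen and Ou [CO], using Tevelev's theorem [Te], proved a real analogue for cotangent lifts of polar actions.

### New results

The first two theorems have no hypothesis on $K$ or $V$.

**Theorem A.** *The following are equivalent.*

* (a) *A neighbourhood of the vertex of $M$ is diffeomorphic to an open subset of the orbit space of a proper Lie group action, for example to an orbifold chart $\mathbb R^m/\Gamma$.*
* (b) *$M$ is graded regularly symplectomorphic to $\mathbb C^r/\Gamma$ for a finite group $\Gamma\subset \mathrm U_r$.*
* (c) *$V$ is polar and $A$ is normal.*

**Theorem B.** *The following are equivalent.*

* (i) *$V$ is polar.*
* (ii) *$Z$ contains a complex linear subspace of dimension $r$.*
* (iii) *The reduced Kähler metric on the principal stratum of $M$ is flat.*
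* (iv) *The normalization of $X$ has a finite quotient singularity over the vertex. That is, its completed local ring there is $\mathbb C[[u_1,\dots,u_m]]^\Gamma$ with $\Gamma$ finite.*

**Theorem C.** *In each of the following cases, (a) and (b) hold if and only if $V$ is polar.*

1. *$r\le1$. Here $V$ is always polar.*
2. *$K^0$ is a torus, with weights $\chi_1,\dots,\chi_n$. Here $V$ is polar if and only if the cone $C=\{s\in\mathbb R_{\ge0}^n:\sum s_j\chi_j=0\}$ is generated by vectors with pairwise disjoint supports.*
3. *$V$ is 1-large.*
4. *$V=E\otimes\mathbb C=T^*E$ for a real orthogonal module $E$. Here $V$ is polar if and only if $E$ is polar, meaning that some linear subspace of $E$ meets all orbits, always orthogonally.*
5. *$K^0$ is simple and acts irreducibly. Here $V$ is polar if and only if $\mathbb C[V]^{G^0}$ is a polynomial ring.*

For a circle with $a$ positive and $b$ negative weights, the condition in case 2 is $ab\le1$. So under the hypotheses of [HS], no neighbourhood of the vertex is even diffeomorphic to an open subset of an orbit space. In particular, "regular" can be dropped from the circle theorem of [HSS1]. The next corollary removes Watts's extra hypothesis and extends his conclusion to all compact groups.

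**Corollary D.** *Consider the reduced space at $0$ of a Hamiltonian action of a compact Lie group.*

1. *Suppose that near some point it is diffeomorphic to an open subset of the orbit space of a proper action. Then the symplectic slice representation at that point is polar, and near that point the reduced space is symplectomorphic to an open subset of a finite unitary quotient.*
2. *For a $K$-manifold $Q$, the reduced space of $T^*Q$ is everywhere locally diffeomorphic to an orbifold if and only if all slice representations of $Q$ are polar.*

The main new assertions are that polarity is necessary and that (a) implies (b). The implication (i)⇒(iv) is essentially in [BLLT], and the sufficiency statements in Theorem C build on [BLLT] and [Te].

I do not prove that $A$ is normal for every polar module. For visible modules, that statement is part of the conjecture of [BLLT]. Nothing below depends on it.

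The idea of the proof is that $h=|v|^2$ is both a Kähler potential on $M$ and the Hamiltonian of the scalar circle action. In an orbifold chart, the second property forces $h$ to be quadratic. The metric is then flat, and flatness forces polarity.

## 2. Preliminaries

The Hermitian product is linear in its first argument. The Lie algebra $\mathfrak g\subset\operatorname{End}V$ is stable under the adjoint $\xi\mapsto\xi^*$. Let $\pi:V\to V/\!\!/G$ be the quotient map. We use the following standard facts.

**Kempf–Ness theory** (see [S3]). A $G$-orbit is closed if and only if it meets $Z$. The map $\pi$ induces a homeomorphism $M\to V/\!\!/G$. For $v\in Z$ one has $G_v=(K_v)_{\mathbb C}$.

**The principal stratum** [Lu, SL]. The principal stratum $M^\circ\subset M$ corresponds to the principal Luna stratum of $V/\!\!/G$. It is a connected complex manifold, open and dense in $M$. Its preimage $Z^\circ$ is a real-analytic manifold, dense in $Z$, whose points we call *principal*. The symplectic form of $V$, restricted to $Z^\circ$, descends to the form on $M^\circ$ that induces the Poisson bracket.

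For $v\in Z^\circ$ there is an orthogonal $K_v$-stable decomposition
$$V=\mathfrak gv\oplus\mathfrak c_v\oplus U_v ,$$
where $K_v$ acts trivially on $\mathfrak c_v$ and $\mathbb C[U_v]^{K_v}=\mathbb C$. The map $u\mapsto\pi(v+u)$, for small $u\in\mathfrak c_v$, is a holomorphic chart of $M^\circ$. In particular $\dim\mathfrak c_v=r$.

**Schwarz's theorem** [S1]. A smooth invariant of a compact linear group is a smooth function of generating polynomial invariants.

Since $Z$ is stable under complex scalars, $A=\bigoplus_{p,q\ge0}A^{p,q}$ is bigraded by holomorphic and antiholomorphic degree. We have $A^{\bullet,0}=\mathbb C[V]^G$, and $A^{0,\bullet}$ is its conjugate. The Hilbert map identifies $M$ with a semialgebraic set of dimension $2r$, so $\dim A=2r$.

We multiply the Poisson bracket by a nonzero constant so that it is induced by
$$\{f,g\}=\sum_j\big(\partial_{\bar z_j}f\,\partial_{z_j}g-\partial_{z_j}f\,\partial_{\bar z_j}g\big).$$
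It has bidegree $(-1,-1)$. The function $h=|v|^2\in A^{1,1}$ satisfies
$$\{h,f\}=(p-q)f\qquad(f\in A^{p,q}).\tag{1}$$

## 3. Flatness and polarity

The results of this section are Kähler analogues of the relation between polarity and curvature for real orbit spaces; compare [LT].

**Lemma 3.1.** *The elements of $A$ are real-analytic on $M^\circ$, and $h$ is a potential for the reduced Kähler metric. For $v\in Z^\circ$ one has $T_vZ^\circ=\mathfrak kv\oplus\mathfrak c_v$. The curvature vanishes at $[v]$ if and only if $\mathfrak c_v\subset Z$.*

*Proof.* Choose a real complement $\mathfrak p$ of $i\mathfrak k_v$ in $i\mathfrak k$, with a basis $\eta_a$ such that $\operatorname{Re}\langle\eta_av,\eta_bv\rangle=\delta_{ab}$. For $u\in\mathfrak c_v$ and $\eta=\sum t_a\eta_a\in\mathfrak p$, put
$$w=e^\eta(v+u),\qquad m_a(u)=\langle\eta_au,u\rangle\in\mathbb R .$$
Both $v$ and $u$ are orthogonal to $\mathfrak gv$. Hence
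$$\langle\eta_aw,w\rangle=m_a(u)+2t_a+O(|t||u|+|t|^2).$$
By the implicit function theorem, the equations $\langle\eta_aw,w\rangle=0$ have a real-analytic solution $t_a(u)=-\tfrac12m_a(u)+O(|u|^3)$.

For this solution, the complex linear functional $\xi\mapsto\langle\xi w,w\rangle$ vanishes on $\mathfrak p\otimes\mathbb C$. It also vanishes on $\operatorname{Ad}(e^\eta)\mathfrak g_v$, which annihilates $w$. For small $\eta$ these two spaces span $\mathfrak g$, so $w\in Z$.

Thus $u\mapsto w(u)=v+u+O(|u|^2)$ is a real-analytic local section of $Z^\circ\to M^\circ$ in our chart. This proves the assertions on analyticity and on $T_vZ^\circ$. It also shows that the reduced form at $u=0$ is the standard form on $\mathfrak c_v$.

In this chart,
$$\begin{aligned}h=|w(u)|^2&=|v+u|^2+2\sum_a t_am_a+2\sum_a t_a^2+O(|u|^5)\\&=|v+u|^2-\tfrac12\sum_am_a(u)^2+O(|u|^5).\end{aligned}$$
So $\frac i2\partial\bar\partial h$ is the reduced Kähler form at $[v]$. Since $v$ is arbitrary, $h$ is a potential.

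The metric coefficients in this chart are $\delta_{jk}+O(|u|^2)$. The curvature tensor at $0$ is therefore given by the fourth derivatives of $\sum m_a^2$, a polynomial of bidegree $(2,2)$. It vanishes exactly when all $m_a$ vanish identically. Since $\mathfrak g_v\mathfrak c_v=0$, this means $\mathfrak c_v\subset Z$. ∎

It follows that an element of $A$ vanishing on a nonempty open subset of $M^\circ$ is zero. In particular $A$ is a domain.

Any complex subspace $\mathfrak c\subset Z$ meets the null cone $\pi^{-1}(\pi(0))$ only in $0$. So $\pi|_{\mathfrak c}$ is finite and $\dim\mathfrak c\le r$. If $\dim\mathfrak c=r$, then $\pi|_{\mathfrak c}$ is surjective and $Z=K\mathfrak c$. Polarizing the equations of $Z$ gives, for any such subspace,
$$\langle\xi x,y\rangle=0\qquad(\xi\in\mathfrak g,\ x,y\in\mathfrak c).\tag{2}$$

The next lemma is immediate from (2) when $U_v=0$. The general case adapts the trace proof that a hyponormal matrix is normal, which is used in a similar way in [HLVC].

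**Lemma 3.2.** *If $v\in Z^\circ$ and $\mathfrak c_v\subset Z$, then $\mathfrak g\mathfrak c_v\subset\mathfrak gv$.*

*Proof.* The involution $*$ descends to $\mathfrak m=\mathfrak g/\mathfrak g_v$. Give $\mathfrak m$ the Hermitian product $(\xi,\eta)=\langle\xi v,\eta v\rangle$ and the nondegenerate bilinear form
$$b(\xi,\eta)=(\xi,\eta^*)=\langle\eta\xi v,v\rangle .$$
Fix $u\in\mathfrak c_v$. By (2) we can write
$$\xi u=(S\xi)v+T\xi$$
with $K_v$-equivariant linear maps $S:\mathfrak m\to\mathfrak m$ and $T:\mathfrak m\to U_v$. We must show that $T=0$.

Apply (2) to commutators. This shows that $b(\xi,\eta)$ and $b(S\xi,\eta)=\langle\eta\xi u,v\rangle$ are symmetric in $\xi,\eta$. It also shows that $|\xi x|=|\xi^*x|$ for $x\in\mathfrak c_v$. Consequently $*$ preserves the norm of $\mathfrak m$, and the Hermitian adjoint of $S$ is $S^\dagger\xi=(S(\xi^*))^*$. The identity $|\xi u|=|\xi^*u|$ becomes
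$$|S\xi|^2+|T\xi|^2=|S^\dagger\xi|^2+|T(\xi^*)|^2.\tag{3}$$

Let $T^t:U_v^*\to\mathfrak m$ be the transpose of $T$ with respect to $b$. For $k\ge0$, the expression $b(S^kT^t\varphi,T^t\psi)$ is a $K_v$-invariant symmetric bilinear form on $U_v^*$. Since $U_v$ has no nonzero quadratic invariant, neither has $U_v^*$. Hence $TS^kT^t=0$.

The subspace $\Sigma=\sum_kS^kT^t(U_v^*)$ is therefore $S$-stable and killed by $T$. Let $\xi_j$ be an orthonormal basis of $\Sigma$. The adjoint of $S|_\Sigma$ is $S^\dagger$ followed by orthogonal projection to $\Sigma$. Thus
$$\sum_j|S\xi_j|^2\le\sum_j|S^\dagger\xi_j|^2 .$$
Summing (3) over the $\xi_j$ now gives $T(\xi^*)=0$ for all $\xi\in\Sigma$. For $\xi=T^t\varphi$ we obtain
$$|\xi|^2=b(\xi,\xi^*)=\varphi(T(\xi^*))=0.$$
So $T=0$. ∎

**Proposition 3.3.** *Conditions (i), (ii) and (iii) are equivalent. They hold as soon as the curvature vanishes at one point of $M^\circ$.*

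*Proof.* We first show that $\mathfrak a_v\subset Z$ for every $v\in Z$. If $x\in\mathfrak a_v$, then $\mathfrak gx\subset\mathfrak gv\perp v$. Taking adjoints gives $x\perp\mathfrak gv$, so $x\perp\mathfrak gx$. Since every closed orbit meets $Z$, (i) implies (ii).

Suppose $\mathfrak c\subset Z$ has dimension $r$. The surjection $\mathfrak c\to V/\!\!/G$ is generically a local biholomorphism, and it pulls $h$ back to $|x|^2$. This gives (iii).

Suppose the curvature vanishes at $[v]$. Lemmas 3.1 and 3.2 give $\mathfrak c_v\subset\mathfrak a_v\subset Z$. Hence $\dim\mathfrak a_v=r$, which is (i). ∎

The following is essentially contained in [DK] and [BLLT]. We include a short proof.

**Proposition 3.4.** *Let $\mathfrak c\subset Z$ be a complex subspace of dimension $r$, and put $W=N_K(\mathfrak c)/Z_K(\mathfrak c)$. Then $W$ is finite, $\mathbb C[V]^G\cong\mathbb C[\mathfrak c]^W$, and $\mathfrak c/W\to M$ is a homeomorphism. Restriction is a bigraded Poisson embedding*
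$$A\hookrightarrow B:=\mathbb R[\mathfrak c]^W\otimes\mathbb C ,$$
*and $B$ is the normalization of $A$.*

*Proof.* Principal points form a dense open subset of $\mathfrak c$. At such a point $v$ we have $\mathfrak c\subset T_vZ^\circ=\mathfrak kv\oplus\mathfrak c_v$. Also $\mathfrak c\perp\mathfrak gv$ by (2). Hence $\mathfrak c=\mathfrak c_v$. So if $k\in K$ and $kv\in\mathfrak c$, then $k\mathfrak c=\mathfrak c$.

Thus the generic fibres of the finite map $\pi|_{\mathfrak c}$ are $W$-orbits. The linear group $W$ has finite orbits, so it is finite. The map $\mathfrak c/W\to V/\!\!/G$ is finite and birational onto a normal variety, so it is an isomorphism.

Restriction is injective because $Z=K\mathfrak c$. It is Poisson because $\mathfrak c\to M$ is generically a local isomorphism of Kähler manifolds.

Finally, $W\times W$ acts on $\mathbb C[\mathfrak c]\otimes\overline{\mathbb C[\mathfrak c]}$, and $A$ contains its invariants. So $B$ is finite over $A$. The stabilizer of $h\in A$ in $W\times W$ is the diagonal. By Galois theory, $A$ and $B$ have the same fraction field. Since $B$ is normal, it is the normalization of $A$. ∎

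## 4. Quotient singularities force flatness

We use the following standard extension principle.

**(E)** *Let $\Gamma\subset\mathrm{GL}_m(\mathbb C)$ be finite and without pseudoreflections. Let $F$ be the polynomial or formal power series ring in $m$ variables. Then every derivation $F^\Gamma\to F$ extends uniquely to a derivation of $F$.*

Indeed, the derivation extends uniquely to the fraction field of $F$. The extension $F^\Gamma\subset F$ is étale at every prime of height one. So the derivation preserves the localizations of $F$ at these primes, and their intersection is $F$.

**Lemma 4.1.** *Let $R$ be a finitely generated $\mathbb N^2$-graded domain with $R^{0,0}=\mathbb C$. Suppose its completion $\widehat R=\prod R^{p,q}$ is a finite quotient singularity. Then $R=\mathbb C[t_1,\dots,t_m]^\Gamma$ as a bigraded algebra, where:*

* *each $t_i$ has a bidegree $(p_i,q_i)\in\mathbb Q_{\ge0}^2\setminus\{(0,0)\}$;*
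* *$\Gamma$ is a finite linear group that preserves bidegrees and has no pseudoreflections.*

*Proof.* Write $\widehat R=F^\Gamma$, where $F$ is a power series ring with maximal ideal $\mathfrak n$ and $\Gamma$ acts linearly and faithfully. By the Chevalley–Shephard–Todd theorem, we may repeatedly divide out the subgroup generated by pseudoreflections. So we may assume there are none.

Let $\varepsilon_1,\varepsilon_2$ be the derivations of $\widehat R$ that act on $R^{p,q}$ by $p$ and $q$. By (E) they extend to $F$. By uniqueness, the extensions commute with each other and with $\Gamma$. They preserve the ideal generated by the maximal ideal of $\widehat R$. In characteristic zero they therefore preserve its radical $\mathfrak n$.

The nilpotent parts of $\varepsilon_j$ on the finite-dimensional algebras $F/\mathfrak n^k$ are compatible derivations, so they define a derivation of $F$. This derivation kills $R$, on which $\varepsilon_j$ is diagonalizable. By continuity it kills $F^\Gamma$, and by uniqueness it is zero.

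Hence $\varepsilon_1,\varepsilon_2$ and $\Gamma$ act completely reducibly on every $\mathfrak n/\mathfrak n^k$. Choosing splittings successively gives an equivariant section of $\mathfrak n\to\mathfrak n/\mathfrak n^2$. We obtain coordinates $t_i$ on which $\Gamma$ acts linearly and which are joint eigenvectors, with eigenvalues $(p_i,q_i)$.

The product $\prod_{\gamma\in\Gamma}\gamma t_i$ is a nonzero joint eigenvector in the maximal ideal of $\widehat R$. So $|\Gamma|(p_i,q_i)\in\mathbb N^2\setminus\{(0,0)\}$. It follows that the joint eigenvectors in $F$ span $\mathbb C[t]$. Those in $\widehat R$ span $R$. Hence $R=\mathbb C[t]^\Gamma$. ∎

**Proof of Theorem B.** By Propositions 3.3 and 3.4, it remains to show that (iv) forces the curvature to vanish somewhere.

*Step 1: coordinates.* Let $R$ be the normalization of $A$. The action of $(\mathbb C^\times)^2$ that defines the bigrading lifts to $R$. A homogeneous element of $R$ satisfies a homogeneous integral equation over $A$. It follows that $R$ is $\mathbb N^2$-graded with $R^{0,0}=\mathbb C$. It also follows that $R^{\bullet,0}$ is integral over $A^{\bullet,0}$, and $R^{0,\bullet}$ over $A^{0,\bullet}$. These two rings therefore have dimension $r$.

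Write $R=\mathbb C[t_1,\dots,t_{2r}]^\Gamma$ as in Lemma 4.1. The polynomial ring in those $t_i$ with $q_i=0$ has invariant ring $R^{\bullet,0}$. So exactly $r$ of the variables have second degree zero. Likewise exactly $r$ have first degree zero. No variable has both degrees zero, so these two sets exhaust the $2r$ variables. Rename them
$$x_1,\dots,x_r\ \text{ of bidegrees }(p_i,0),\qquad y_1,\dots,y_r\ \text{ of bidegrees }(0,q_j),$$
with all $p_i,q_j>0$.

*Step 2: $h$ is bilinear.* By Kaledin's theorem [Ka], the Poisson bracket of a finitely generated complex Poisson domain extends to its normalization. Applying (E) in each argument in turn extends it from $R$ to $\mathbb C[x,y]$. By uniqueness, the extension has bidegree $(-1,-1)$ and satisfies (1).

For degree reasons $\{x_i,x_k\}=0$. Thus (1) gives
$$p_ix_i=\{h,x_i\}=\sum_j\frac{\partial h}{\partial y_j}\,\{y_j,x_i\}.\tag{4}$$
Since $h$ has bidegree $(1,1)$, each of its monomials contains some $x$ and some $y$. So every $\partial h/\partial y_j$ vanishes at the origin.

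The left side of (4) has a nonzero linear term. Hence some $\{y_j,x_i\}$ has a nonzero constant term. That bracket has bidegree $(p_i-1,q_j-1)$, so $p_i=1$. This holds for every $i$, and symmetrically every $q_j=1$.

Thus $h$ is bilinear in $x$ and $y$. It is nondegenerate by (4). After a linear change of the $y_j$,
$$h=\sum_ix_iy_i .$$

*Step 3: the metric is flat.* The finite surjection $\operatorname{Spec}\mathbb C[x,y]\to X$ is a covering map over $\{\delta\ne0\}$ for some nonzero $\delta\in A$. Choose a ball $O\subset M^\circ$ on which $\delta$ does not vanish. Lift the evaluation map $O\to X$ continuously to this covering.

The lift extends the embedding $A\to C^0(O,\mathbb C)$ to a homomorphism $\mathbb C[x,y]\to C^0(O,\mathbb C)$. This homomorphism is injective, because $\mathbb C[x,y]$ is a domain integral over $A$.

Each $x_i$ is now a continuous function on $O$ that is integral over $\mathbb C[V]^G$. It is therefore holomorphic. Likewise each $y_i$ is antiholomorphic. Since $h$ is real,
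$$\sum_i x_iy_i=\sum_i\bar y_i\bar x_i .$$
Multiplication is injective on the tensor product of the holomorphic and the antiholomorphic functions on $O$. The $x_i$ are linearly independent, and so are the $y_i$. Hence the $\bar y_i$ and the $x_i$ span the same space, and
$$h=\sum_{i,j} a_{ij}x_i\bar x_j$$
with constants $a_{ij}$.

By Lemma 3.1, the Kähler form on $O$ is the pullback of a constant form under $x:O\to\mathbb C^r$. It is nondegenerate, so $x$ is a local biholomorphism and the metric on $O$ is flat. ∎

## 5. Proof of Theorem A

**Lemma 5.1.** *Let a compact group $L$ act orthogonally on a real vector space, and let $Z'$ be a closed invariant cone. Let $R$ be the graded algebra of invariant polynomials restricted to $Z'$. Let $(\mathcal O,\mathfrak m)$ be the ring of germs of smooth functions at the vertex of $Z'/L$. Then $\varprojlim\mathcal O/\mathfrak m^k\cong\widehat R$.*

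*Proof.* Suppose a smooth function vanishes on $Z'$ near $0$. Restricting to rays shows that each homogeneous term of its Taylor series vanishes on $Z'$. So Taylor expansion defines a local homomorphism $\mathcal O\to\widehat R$ extending $R\subset\widehat R$.

Let $R_+$ be the ideal generated by the elements of positive degree. The composite
$$R/R_+^k\to\mathcal O/\mathfrak m^k\to\widehat R/R_+^k\widehat R$$
is an isomorphism. The first map is surjective by Schwarz's theorem and Taylor's formula. So both maps are isomorphisms. ∎

Embed $V$ in its complexification $V\oplus V^*$, and let $N_0$ be the Zariski closure of $Z$. It is $G$-stable, and $N_0/\!\!/G=X$. It is irreducible, because the principal points for $K^0$ form a connected real-analytic manifold that is dense in $Z$.

The Poisson bracket is nondegenerate on $M^\circ$. So it is the inverse of a rational 2-form $\omega$ on $X$. Up to a constant, the pullback of $\omega$ to $N_0$ is the restriction of the symplectic form of $V\oplus V^*$. Indeed, this holds along $Z^\circ$, which is a Zariski dense totally real submanifold of real dimension $\dim_{\mathbb C}N_0$.

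**Lemma 5.2.** *Let $Y\to X$ be a dominant morphism from a smooth irreducible affine variety. Then $\omega$ pulls back to a regular form on $Y$.*

*Proof.* The projection $Y\times_XN_0\to Y$ is the affine quotient by $G$. It is surjective, and it sends closed $G$-stable sets to closed sets. Choose an irreducible component $P$ that dominates $Y$. The set $GP$ is a finite union of components with the same image, so $P\to Y$ is surjective.

The component $P$ also dominates $N_0$, because $Y\to X$ is flat on a dense open subset of $Y$. Let $\widetilde P$ be its normalization. The pullback of $\omega$ to $\widetilde P$ comes from a constant form on $V\oplus V^*$. It is therefore regular on the smooth locus of $\widetilde P$.

Suppose the pullback of $\omega$ to $Y$ had a pole along a prime divisor $D$. By surjectivity, some prime divisor of $\widetilde P$ dominates $D$. At a general point of that divisor, the map to $Y$ has the form
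$$(t,s,s')\mapsto(t^e,s)$$
in analytic coordinates, where $D$ is defined by the first coordinate. Under such a map, a form with a pole along $D$ pulls back to a form with a pole. This is a contradiction. ∎

**Proposition 5.3.** *Let $L\subset\mathrm O(E)$ be compact. If the germ of $E/L$ at $0$ is diffeomorphic to the germ of $M$ at its vertex, then $L$ is finite.*

*Proof.* At a point of a codimension-one stratum, $E/L$ is locally homeomorphic to a half-space at a boundary point. Its local homology there vanishes. This cannot happen in the complex variety $V/\!\!/G$, whose fundamental class is nonzero at every point. Since the strata of $E/L$ are cones, there are none of codimension one.

For such an orbit space, Schwarz's lifting theorem [S2, Theorem 0.2, §§3, 6] says that every derivation of $\mathbb R[E]^L$ is induced by an $L$-invariant polynomial vector field on $E$.

Put $X_L=E_{\mathbb C}/\!\!/L_{\mathbb C}$. By Lemma 5.1, $X$ and $X_L$ have isomorphic completed local rings at their vertices. By Artin approximation [Ar, Corollary 2.6], the vertices have a common étale neighbourhood $(X',o')$. Since $X_L$ is normal, we may take $X'$ affine and irreducible. The Poisson bracket of $X$ extends to $X'$.

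Let $Y$ be the component of $X'\times_{X_L}E_{\mathbb C}$ through $(o',0)$. It is étale over $E_{\mathbb C}$ and dominates $X$. We identify an analytic neighbourhood of $(o',0)$ in $Y$ with a neighbourhood of $0$ in $E_{\mathbb C}$. By Lemma 5.2, $\omega$ pulls back to a regular form $\Omega$ on $Y$. Let $\Omega_0$ be its value at $0$.

Since $X'\to X_L$ is étale,
$$\operatorname{Der}\mathbb C[X']=\mathbb C[X']\otimes_{\mathbb C[X_L]}\operatorname{Der}\mathbb C[X_L].$$
So for $f\in\mathbb C[X_L]$, the derivation $\{f,\cdot\}$ lifts to a vector field $D_f$ on $Y$ that is a $\mathbb C[X']$-linear combination of invariant vector fields. In particular $D_f(0)\in E_{\mathbb C}^L$.

Let $q$ be the invariant quadratic form of $E$. For every invariant linear form $\ell$,
$$(D_q\ell)(0)=\{q,\ell\}(o')=-(D_\ell q)(0)=0 .$$
Hence $D_q(0)=0$. Let $D'$ be the linear part of $D_q$. Taking linear terms in $\iota_{D_q}\Omega=\pm dq$ gives
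$$\Omega_0(D'u,\cdot)=\pm\,dq_u\qquad(u\in E_{\mathbb C}).$$
Since $q$ is nondegenerate, so is $\Omega_0$.

For $\xi\in\operatorname{Lie}L$, the vector field $u\mapsto\xi u$ kills $\mathbb C[X_L]$. It therefore kills the algebraic extension $\mathbb C[X']$, so its contraction with $\Omega$ is zero. Taking linear terms gives $\Omega_0(\xi u,\cdot)=0$ for all $u$. Thus $\xi=0$. ∎

**Proof of Theorem A.** The implication (b)⇒(a) is trivial.

Assume (a). By the slice theorem for proper actions, the germ of $M$ at its vertex is diffeomorphic to the germ at $0$ of some $E/L$, with $L\subset\mathrm O(E)$ compact. By Proposition 5.3, $L$ is finite. By Lemma 5.1, $\widehat A$ is a finite quotient singularity.

In particular $X$ is normal at its vertex. The non-normal locus is closed and stable under the $\mathbb C^\times$-action that contracts $X$ to the vertex, so it is empty. Theorem B now shows that $V$ is polar. This proves (c).

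Assume (c). By Proposition 3.4, $A=B$. So the homeomorphism $\mathfrak c/W\to M$ induces an isomorphism of graded Poisson algebras $\mathbb R[M]\cong\mathbb R[\mathfrak c]^W$. The pullback $C^\infty(M)\to C^\infty(\mathfrak c)^W$ is injective and Poisson. It is surjective by Schwarz's theorem. This proves (b). ∎

## 6. Proofs of Theorem C and Corollary D

For Theorem C, we must verify the stated criteria for polarity and show that $A$ is normal when $V$ is polar.

Replacing $K$ by $K^0$ changes neither $Z$ nor $r$, so by Theorem B it does not affect polarity. Moreover, $A$ is the ring of $K/K^0$-invariants in the corresponding algebra for $K^0$, and taking invariants preserves normality. We may therefore assume that $K$ is connected.

**Case 1.** The case $r=0$ is trivial. If $r=1$, any complex line in $Z$ verifies (ii). Then $W$ is cyclic, of order $m$ say. The algebra $B$ is generated by $x^m$, $\bar x^m$ and $h$, all of which lie in $A$. This argument is from [BLLT].

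**Case 2.** Here $Z=\{z:(|z_j|^2)_j\in C\}$ and $r=\dim C$.

Suppose $\mathfrak c\subset Z$ has dimension $r$. Number the coordinates so that $z_1,\dots,z_r$ restrict to a basis of $\mathfrak c^*$. The functions $|z_j|^2$ on $\mathfrak c$ span a space of dimension at most $\dim C=r$. So each is a linear combination of $|z_1|^2,\dots,|z_r|^2$.

There are no mixed terms in such a combination. Hence each $z_j|_{\mathfrak c}$ is a multiple of a single one of $z_1,\dots,z_r$. The dual basis of $\mathfrak c$ therefore has disjoint supports. Since $Z=K\mathfrak c$, the cone $C$ is generated by vectors with disjoint supports.

Conversely, let $s^{(1)},\dots,s^{(r)}$ be such generators, chosen primitive and integral. Their coordinatewise square roots span an $r$-dimensional subspace $\mathfrak c\subset Z$, with coordinates $x_i$. So $V$ is polar.

The monomials $z^{s^{(i)}}$ generate $\mathbb C[V]^G$. They restrict to nonzero multiples of $x_i^{m_i}$, where $m_i=\sum_js^{(i)}_j$. Hence $W=\prod_i\mathbb Z/m_i$, and $B$ is generated by the functions $x_i^{m_i}$, $\bar x_i^{m_i}$ and $|x_i|^2$. The last of these is the restriction of a multiple of some $|z_j|^2$. So $A=B$.

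**Case 3.** Let
$$N=\{(v,\varphi)\in V\oplus V^*:\varphi(\mathfrak gv)=0\}.$$
We use three published results.

* If $V$ is 1-large, then $Z$ is Zariski dense in $N$ [HSc, Corollaries 4.2, 4.3]. Thus $N=N_0$.
* Suppose $V$ is polar, has finite principal isotropy groups (so it is stable and locally free), and has finitely many orbits in its null cone $\mathcal N$ (it is *visible*). Then $(\mathfrak c\oplus\mathfrak c^*)/W\to N/\!\!/G$ is an isomorphism [BLLT, Theorem 1.2]. In particular $A=B$.
* A subvariety of an isotropic subvariety of a smooth symplectic variety is isotropic [CG, Proposition 1.3.30].

It suffices to show that a 1-large polar module is visible. Let $\mathfrak c_{\mathbb C}=\mathfrak c\oplus\mathfrak c^*\subset V\oplus V^*$ be the complexification of $\mathfrak c$. Let
$$\Lambda\subset(V\oplus V^*)\times\mathfrak c_{\mathbb C}$$
be the closure of $\{(gm,m):g\in G,\ m\in\mathfrak c_{\mathbb C}\}$.

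By (2), for $m\in\mathfrak c_{\mathbb C}$ the space $\mathfrak gm$ is isotropic and symplectically orthogonal to $\mathfrak c_{\mathbb C}$. So $\Lambda$ is isotropic for the difference of the two symplectic forms.

At a point $((v,\varphi),(x,y))$ of $\Lambda$, the vectors $v$ and $x$ have the same invariants, and so do $\varphi$ and $y$. Hence the projection $\Lambda\to V\oplus V^*$ is finite. Its image is $\overline{G\mathfrak c_{\mathbb C}}=N_0=N$.

On the part of $\Lambda$ above $N\cap(\mathcal N\times V^*)$ we have $x=0$, so the second symplectic form vanishes there. It follows that $N\cap(\mathcal N\times V^*)$ is isotropic. Its dimension is therefore at most $\dim V$.

Let $\Sigma$ be an irreducible component of the set of points of $\mathcal N$ whose orbit has dimension $d$. The part of $N$ above $\Sigma$ has dimension $\dim\Sigma+\dim V-d$. Hence $\dim\Sigma=d$, and $\mathcal N$ has finitely many orbits.

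**Case 4.** Let $v\in E\subset Z$ be principal for the real action, and put $\nu=(\mathfrak kv)^\perp\subset E$. The group $K_v$ acts trivially on $(\mathfrak gv)^\perp=\nu\otimes\mathbb C$. So $v\in Z^\circ$ and $\mathfrak c_v=\nu\otimes\mathbb C$.

By Lemma 3.1 and Proposition 3.3, $V$ is polar exactly when $\mathfrak k\nu\perp\nu$. This is the condition that $E$ be polar.

For a polar $E$ with section $\nu$, restriction $\mathbb R[E\oplus E]^K\to\mathbb R[\nu\oplus\nu]^W$ is surjective. This is Tevelev's theorem [Te] for symmetric spaces, extended to all real polar modules in [Me]; see also [CO, §3]. Hence $A=B$.

**Case 5.** A polar module of a connected group has a polynomial ring of invariants [DK]. For the converse we use the classification [KPV] of irreducible modules of simple groups with polynomial invariant ring. Those with $r\ge2$ are:

* complexified isotropy representations of symmetric spaces, including the adjoint representations;
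* $(\mathrm{SL}_3,S^3\mathbb C^3)$ and $(\mathrm{SL}_9,\Lambda^3\mathbb C^9)$, up to duality;
* the 64-dimensional spin module of $\mathrm{Spin}_{13}$, for which $r=2$.

The first family is covered by Case 4. The next two modules are stable, locally free $\theta$-representations. They are therefore visible and polar, and [BLLT, Theorem 1.2] applies. It remains to treat $\mathrm{Spin}_{13}$.

The spin module carries an invariant symplectic form $\sigma$. Consider the orthogonal weights
$$a_1=\tfrac12(1,1,1,1,1,1),\qquad a_2=\tfrac12(1,1,1,-1,-1,-1).$$
Choose unit weight vectors $e_{\pm j}$ of weights $\pm a_j$, with phases and the scale of $\sigma$ chosen so that $\sigma(e_j,e_{-j})=1$. No difference of two of these four weights is a root. So the vectors $(e_j+e_{-j})/\sqrt2$ span a plane $\mathfrak c\subset Z$, and $V$ is polar. Let $x_1,x_2$ be the corresponding coordinates.

The Weyl group of type $B_6$ realizes all signed permutations of $a_1,a_2$. Using also the maximal torus, $K$ realizes every unitary symplectic monomial transformation of the $e_{\pm j}$. These include $e_{\pm1}\leftrightarrow e_{\pm2}$, and the map $e_{\pm1}\mapsto ie_{\mp1}$ that fixes $e_{\pm2}$. So $W$ contains the interchange of $x_1,x_2$ and the map $(x_1,x_2)\mapsto(ix_1,x_2)$.

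The invariants of the group generated by these two maps are generated by the power sums
$$p_{a,b}=x_1^a\bar x_1^b+x_2^a\bar x_2^b,\qquad a\equiv b\pmod 4 .$$
It suffices to show that all of these lie in $A$.

The functional $\xi\mapsto\sigma(\xi v,v)$ defines an equivariant quadratic map $\mu:V\to\mathfrak{so}_{13}$. On $\mathfrak c$ it is a nonzero multiple of $x_1^2a_1+x_2^2a_2$. Up to nonzero constants, $\operatorname{tr}\mu^2$, $\operatorname{tr}\mu^4$ and $|\mu|^2$ restrict to
$$x_1^4+x_2^4,\qquad x_1^8+6x_1^4x_2^4+x_2^8,\qquad p_{2,2}.$$
The first two generate all symmetric polynomials in $x_1^4,x_2^4$. So $A$ contains all $p_{4k,0}$ and $p_{0,4k}$, as well as $p_{2,2}$ and $p_{1,1}=h$. The identities
$$\{p_{2,2},p_{a,b}\}=2(a-b)\,p_{a+1,b+1},\qquad\{p_{4,0},p_{j,j+4}\}=-4(j+4)\,p_{j+3,j+3}$$
produce all the remaining power sums. Hence $A=B$, and Theorem C is proved. ∎

**Proof of Corollary D.** Near any point, a reduced space is symplectomorphic to a neighbourhood of the vertex in the symplectic quotient of the symplectic slice representation [SL, Theorem 5.1]. Part 1 therefore follows from Theorem A.

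At a point of the zero section of $T^*Q$, the symplectic slice is $E\otimes\mathbb C$, where $E$ is the slice representation of $Q$. By case 4 of Theorem C, the reduced space is an orbifold near that point exactly when $E$ is polar. Fibrewise dilations act on the reduced space by diffeomorphisms, and they move any point arbitrarily close to the image of the zero section. This proves part 2. ∎
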